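# The one-dimensional fragment over words and trees: optimal succinctness, and counting at no extra cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieroński and Kuusisto proved that the one-dimensional fragment $\mathrm F_1$ of first-order logic has the same expressive power over words as the two-variable fragment $\mathrm{FO}^2$. They also classified the complexity of its satisfiability problem over words and trees. We strengthen both results. The worst-case cost of translating $\mathrm F_1$ into $\mathrm{FO}^2$ over words is $2^{\Theta(n)}$. This improves their $2^{O(n\log n)}$ translation and answers their question whether an exponential blow-up is necessary. A gap of $2^{\Omega(\sqrt n)}$ remains when the target logic may use arbitrary counting thresholds free of charge. Finally, their whole complexity classification extends to the logic with quantifiers "there are at least $c$ tuples", with $c$ written in binary.

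## 1. Introduction

### Setting

A *word* is a finite or $\omega$-sequence of labels, each label being a set of unary predicates. Formulas over words may use the order $<$ and the successor relation $+1$. *Trees* are finite, ordered and unranked. Formulas over trees may use the relations in a signature $\sigma\subseteq\{\downarrow,\downarrow_+,\to,\to^+\}$: child, descendant, next sibling and following sibling. Equality is always available.

The logic $\mathrm F_1$ is built from atoms by Boolean connectives and by quantifier blocks $\exists y_1\dots y_k\,\beta$ that leave at most one variable free. It contains $\mathrm{FO}^2$.

Let $\mathrm{CF}_1$ be its extension by blocks $\exists^{\ge c}(y_1,\dots,y_k)\,\beta$, again leaving at most one variable free. Such a block says that at least $c$ tuples satisfy $\beta$. This logic contains both $\mathrm F_1$ and the two-variable counting logic $\mathrm C^2$.

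Unary temporal logic (UTL) has the operators $\mathsf X$ (next), $\mathsf Y$ (previous), $\mathsf F$ (strictly later) and $\mathsf P$ (strictly earlier). Each is false if no suitable position exists. UTL translates into $\mathrm{FO}^2$ with linear growth.

The *size* $|\varphi|$ is the number of occurrences of atoms, connectives and quantified variables in $\varphi$. Thresholds do not contribute to it.

### Previous results

The best known results on $\mathrm F_1$ are those of Kieroński and Kuusisto [1], who build on [2, 3, 4].

* Over words, $\mathrm F_1$, $\mathrm{FO}^2$, $\mathrm C^2$ and UTL are equally expressive for formulas with one free variable. The translation of $\mathrm F_1$ enumerates all permutations of the variables in a block and has size $2^{O(n\log n)}$. The authors leave open whether an exponential blow-up is necessary. They suspect that $\mathrm F_1$ is more succinct than $\mathrm{FO}^2$, and possibly than $\mathrm C^2$.
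* Satisfiability is NExpTime-complete over words. Over trees it is 2-ExpTime-complete if ${\downarrow}\in\sigma$, and ExpSpace-complete if ${\downarrow_+}\in\sigma$ and ${\downarrow}\notin\sigma$.

For binary thresholds, optimal bounds were known with two variables: $\mathrm C^2$ is NExpTime-complete over finite words [5] and ExpSpace-complete over trees with $\downarrow_+$ [6].

Succinctness gaps for bounded-variable logics are known on unlabelled linear orders [7, 8], for negation-free target logics [9], and between $\mathrm{FO}^3$ and $\mathrm{FO}^2$ over arbitrary structures [10]. These do not settle the question for $\mathrm F_1$ over words. I know of no earlier unconditional superpolynomial lower bound for it.

### New results

Define
$$\varphi_n(x)=\exists y\,z\,\Big(y<x<z\wedge Q(y)\wedge Q(z)\wedge\bigwedge_{i=1}^n\big(P_i(y)\leftrightarrow P_i(z)\big)\Big).$$
This formula has size $O(n)$.

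**Theorem 1 (the translation costs $2^{\Theta(n)}$).**

(a) Every $\mathrm F_1[<,+1]$ formula $\varphi$ with at most one free variable is effectively equivalent, over finite words and $\omega$-words, to a UTL formula, and hence to an $\mathrm{FO}^2$ formula, of size $2^{O(|\varphi|)}$. If $\varphi$ does not use the successor, neither does its translation.

(b) Every $\mathrm{FO}^2[<,+1]$ formula equivalent to $\varphi_n$ over finite words has size at least $2^{n/3}$. The same bound holds for a family of $\mathrm F_1[<,+1]$ formulas of size $O(n)$ with a single unary predicate.

(c) Every $\mathrm{FO}^2[<]$ sentence equivalent to $\exists x\,(\neg Q(x)\wedge\varphi_n(x))$ over finite words has size at least $2^{n/3}$.

**Theorem 2 (counting does not remove the gap).** There are existential, negation-free $\mathrm F_1[<]$ sentences $\zeta_n$ of size $O(n)$ such that every $\mathrm C^2[<,+1]$ sentence equivalent to $\zeta_n$ over finite words has size at least $2^{\sqrt n}/\sqrt{54n}$, whatever its thresholds.

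**Theorem 3 (the classification extends to counting).** With thresholds written in binary, satisfiability of $\mathrm{CF}_1$ is

(a) NExpTime-complete over finite words and over $\omega$-words;

(b) 2-ExpTime-complete over trees if ${\downarrow}\in\sigma$;

(c) ExpSpace-complete over trees if ${\downarrow_+}\in\sigma$ and ${\downarrow}\notin\sigma$.

The classification in [1] is the case of Theorem 3 in which all thresholds are 1. Eliminating thresholds by quantifying $c$ distinct tuples and then applying [1] gives bounds one exponential higher.

### Sources of the ideas

The translation uses closure of constraints under minimum and maximum, as in [11], and a halving recursion in the style of Savitch and of [12].

The lower bounds develop an idea of Weis [13, Lemma 2.1.10]; see also [4]. For words with one predicate per position, he showed that an $\mathrm{FO}^2[<]$ formula changes value only polynomially often along the occurrences of a letter. We need versions that allow several predicates per position, the successor, and counting. The strategy of counting the local modifications that a formula can detect is also used in [10].

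Theorem 3 combines Feferman–Vaught composition with the monotonicity and contraction method of [1, 4]. Its hardness statements are inherited from [1]. Everything else is proved below.

## 2. Conventions

A *basic* formula is a unary atom or a formula beginning with a quantifier block. It defines a set of positions; a sentence defines all positions or none. Every formula with at most one free variable is a Boolean combination of basic formulas, where atoms such as $x<x$ count as constants.

The *children* $\chi_1,\dots,\chi_\ell$ of a quantified formula $\psi$ are the maximal occurrences of basic subformulas in its body. We always list a largest child first. The body is a Boolean combination of children and binary atoms. When $\psi$ is understood, the *type* of a position is the vector of truth values of the children at that position.

In $\mathrm{FO}^2$ and $\mathrm C^2$, each quantifier is a block of its own. We treat $\forall y\,\beta$ as the negation of $\exists y\,\neg\beta$, which has the same children. A position with empty label is *blank* and is written $0$.

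## 3. A translation of size $2^{O(n)}$

**Lemma 4.** There is a constant $A$ such that every formula $\psi(y_0)=\exists y_1\dots y_k\,\beta$ of size $m$, with $\beta$ quantifier-free, is equivalent to a UTL formula of size at most $2^{Am}$.

*Proof.* **Step 1: systems of inequalities.** Take the disjunction over all truth assignments to the atoms that make $\beta$ true. Rewrite the binary literals as follows.

| Atom | If true | If false |
|---|---|---|
| $u<v$ | $v\ge u+1$ | $u\ge v$ |
| $u=v$ | $u\ge v$ and $v\ge u$ | $v\ge u+1$ or $u\ge v+1$ |
| $v=u+1$ | $v\ge u+1$ and $u\ge v-1$ | $u\ge v$ or $v\ge u+2$ |

We obtain a disjunction of at most $4^m$ *systems*. A system has at most $m$ variables, a conjunction $U_v$ of unary literals for each variable $v$, and at most $2m$ constraints $v\ge u+e$ with $e\in\{-1,0,1,2\}$. It suffices to express, in size $2^{O(m)}$, that a given system has a solution in which $y_0$ is the current position $p$.

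View a constraint $v\ge u+e$ as an edge from $u$ to $v$ of weight $e$. A *component* is a strongly connected component of this graph. All weights are at least $-1$. Hence any solution of the constraints inside a component $S$ places its variables at pairwise distance less than $|S|$.

**Step 2: routes.** A *route* is a sequence of distinct components $S_0,\dots,S_t$, with $t\ge0$, together with one edge from $S_i$ to $S_{i+1}$ for each $i<t$. Its constraints are these edges and all unary and binary constraints inside its components. We count $y_0=p$ as a unary constraint. A route with $t>0$ is determined by its set of connecting edges, so there are at most $4^m+m$ routes.

*The system has a solution if and only if every route has one.*

Only the "if" direction needs proof. Solutions of such constraints are closed under pointwise minimum and maximum. In particular, each route $\rho$ has a least solution $f_\rho$. For a variable $v$ in a component $S$, put
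$$f(v)=\max\{f_\rho(v):\rho\text{ ends in }S\}.$$
By closure under maximum, $f$ satisfies all constraints inside components.

Consider an edge $v\ge u+e$ between different components. Choose a route $\rho$ ending in the component of $u$ with $f_\rho(u)=f(u)$, and extend it by this edge to a route $\rho'$. The restriction of $f_{\rho'}$ is a solution of $\rho$. Therefore
$$f(v)\ge f_{\rho'}(v)\ge f_{\rho'}(u)+e\ge f_\rho(u)+e=f(u)+e.$$
So $f$ solves the system, and it remains to translate one route.

**Step 3: bounded offsets.** Let $S$ be a set of $r$ variables, and let $J_v\subseteq\{-m,\dots,m\}$ for $v\in S$. We construct a *local formula* that holds at $p$ exactly when the constraints $U_v$ and the edges inside $S$ have a solution $f$ with $f(v)-p\in J_v$ for all $v\in S$.

For $r=0$, take "true". Otherwise take a disjunction over all $j\in\{-m,\dots,m\}$ and all partitions $S=S_<\cup S_=\cup S_>$ with $|S_<|,|S_>|\le r/2$. The three parts are required to have offsets below $j$, equal to $j$ and above $j$, respectively. Choosing a median offset shows that every solution is covered.

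For a fixed choice:

* edges from $S_<$ to $S_>$ hold automatically, and edges from $S_>$ to $S_<$ fail, because the two sides are at distance at least 2;
* edges inside $S_=$ have a known truth value;
* an edge with exactly one end in $S_=$ only restricts the offsets allowed at its other end.

Discard the choice if an edge fails or if $j\notin J_v$ for some $v\in S_=$. Otherwise its disjunct is the conjunction of $\bigwedge_{v\in S_=}\mathsf X^jU_v$ with the local formulas for $S_<$ and $S_>$, taken with the restricted offset sets. Here $\mathsf X^j$ means $\mathsf Y^{-j}$ for $j<0$.

The maximum size $s(r)$ for at most $r$ variables satisfies
$$s(r)\le(2m+1)\,3^r\big(O(m^2)+2s(\lfloor r/2\rfloor)\big).$$
Thus $s(r)\le 9^r m^{O(\log m)}=2^{O(m)}$.

**Step 4: translating a route.** Write the connecting edges as $v_{i+1}\ge u_i+e_i$, with $u_i\in S_i$ and $v_{i+1}\in S_{i+1}$. Suppose first that $y_0\in S_h$.

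Let $\mathsf F_{\ge e}\theta$ say at $p$ that $\theta$ holds at some position $q\ge p+e$. For $e=-1,0,1,2$ it is, respectively,
$$\mathsf Y\theta\vee\theta\vee\mathsf F\theta,\qquad \theta\vee\mathsf F\theta,\qquad \mathsf F\theta,\qquad \mathsf{XF}\theta .$$

For $i>h$ we define a formula $R_i$ saying that the part $S_i,\dots,S_t$ of the route has a solution with $v_i$ at the current position. The formula $R_t$ is a local formula. For $i<t$, put
$$R_i=\bigvee_{|j|<|S_i|}\big(\lambda_{i,j}\wedge\mathsf X^j\,\mathsf F_{\ge e_i}R_{i+1}\big),$$
where $\lambda_{i,j}$ is the local formula for $S_i$ with $v_i$ at offset $0$ and $u_i$ at offset $j$.

For $i<h$, the mirror-image construction describes $S_0,\dots,S_i$ with $u_i$ at the current position. At $S_h$, put $y_0$ at offset $0$ and take the disjunction over the offsets of both $v_h$ and $u_h$, where these exist. Each disjunct is a local formula with the formulas for the two sides attached as above.

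Each component other than $S_h$ multiplies the size by at most $6|S_i|\le6^{|S_i|}$. The component $S_h$ multiplies it by $O(m^2)$. Each component also adds $2^{O(m)}$. Since $\sum_i|S_i|\le m$, the total is $2^{O(m)}$.

If $y_0$ is not on the route, use any variable of the route in its place, and turn the resulting formula $\theta$ into $\mathsf P\theta\vee\theta\vee\mathsf F\theta$. ∎

**Proof of Theorem 1(a).** We show by induction that a basic formula $\psi$ has a translation of size at most $2^{2A(|\psi|-1)}$. This is clear for atoms.

Otherwise replace the children by fresh unary atoms. The resulting formula has size $m=|\psi|-\sum_j(|\chi_j|-1)\ge2$. Apply Lemma 4 and substitute the translations of the children. The size is at most
$$2^{Am}\cdot2^{2A(|\psi|-m)}\le2^{2A(|\psi|-1)}.$$
Boolean combinations are translated directly.

If the successor is absent, all weights are $0$ or $1$. All variables of a component then coincide in any solution. Only offset $0$ is needed, so neither $\mathsf X$ nor $\mathsf Y$ appears. ∎

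## 4. The lower bound for $\mathrm{FO}^2$

Words in Sections 4 and 5 are finite. We start with three facts used in both sections.

Fix a $\mathrm C^2$ formula and an integer $C\ge2$ larger than all its thresholds. For $\mathrm{FO}^2$, take $C=2$. For each quantified subformula $\psi$, splitting the witnesses into the five cases $y<x-1$, $y=x-1$, $y=x$, $y=x+1$ and $y>x+1$ gives the following.

> **(D)** The value of $\psi$ at $p$ is a function, independent of the word, of these data: the types of $p-1,p,p+1$ (or their nonexistence), and, for each type, the numbers of positions of that type to the left and to the right of $p$, truncated at $C$.

**Lemma 5.** Let $I$ be an interval of blank positions. A basic subformula of quantifier depth $d$ is constant on what remains of $I$ after deleting $dC$ positions from each end.

*Proof.* Use induction on $d$; the case $d=0$ is clear. The children are constant on the interval $I'$ obtained by deleting $(d-1)C$ positions from each end. All positions with at least $C$ positions of $I'$ on each side have the same data in (D). ∎

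**Lemma 6.** Let $B\ge1$ and $\alpha=\log_2(B+1)$. Suppose that $e(\psi)=0$ for atoms and that, for quantified $\psi$,
$$e(\psi)\le e(\chi_1)+B\Big(1+\sum_{j\ge2}e(\chi_j)\Big),$$
where missing children contribute $0$. Then $e(\psi)\le|\psi|^\alpha$.

*Proof.* If $u\ge v>0$, then $(u+v)^\alpha\ge u^\alpha+Bv^\alpha$. Indeed, $(u+v)^\alpha-u^\alpha$ is nondecreasing in $u$ and equals $Bv^\alpha$ at $u=v$.

For the induction step, start with $u=|\chi_1|$ and apply this inequality successively with $v=|\chi_2|,\dots,|\chi_\ell|,1$. If $\psi$ has no children, then $e(\psi)\le B\le2^\alpha\le|\psi|^\alpha$. ∎

Now fix an $\mathrm{FO}^2$ formula $\theta$ of size $s$, a word, and blank positions $p_0<\dots<p_r$. Assume one of the following:

1. for each $i$, every basic subformula of $\theta$ has the same value at $p_i-1,p_i,p_i+1$; in this case put $\delta=2$;
2. $\theta$ does not use the successor; in this case put $\delta=1$.

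Consider a subformula $\psi(x)=\exists y\,\beta$ and a type $t$. The condition $y\le x-\delta$ fixes all binary atoms of $\beta$ outside the children. Let $\mathrm{Left}_t(p)$ say that there is a position $q\le p-\delta$ such that $\beta$ is true under these values of the binary atoms, with type $t$ for $x$ and the type of $q$ for $y$. Define $\mathrm{Right}_t(p)$ symmetrically. For fixed $t$, both are monotone functions of $p$.

If $p_i$ has type $t$, then
$$\psi(p_i)\iff\mathrm{Near}_t\vee\mathrm{Left}_t(p_i)\vee\mathrm{Right}_t(p_i).\tag{1}$$
Here $\mathrm{Near}_t$ accounts for the witnesses at distance less than $\delta$. These all have type $t$, so $\mathrm{Near}_t$ depends only on $t$.

Call $i\in\{1,\dots,r\}$ *bad for $\psi$* if either

* it is bad for a child of $\psi$, or
* for some type $t$ occurring among $p_0,\dots,p_r$, one of $\mathrm{Left}_t$ and $\mathrm{Right}_t$ differs at $p_{i-1}$ and $p_i$.

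No index is bad for an atom. By (1) and induction, $\psi$ has the same value at $p_{i-1}$ and $p_i$ unless $i$ is bad for $\psi$.

**Lemma 7.** At most $s^3$ indices are bad for some basic subformula of $\theta$.

*Proof.* Let $e(\psi)$ be the number of indices bad for $\psi$. Along $p_0,\dots,p_r$, the vector of values of $\chi_2,\dots,\chi_\ell$ changes at most $\sum_{j\ge2}e(\chi_j)$ times. The largest child contributes only one further bit, however often it changes. So at most $2\big(1+\sum_{j\ge2}e(\chi_j)\big)$ types occur.

By monotonicity, each type creates at most two bad indices. Hence
$$e(\psi)\le e(\chi_1)+5\Big(1+\sum_{j\ge2}e(\chi_j)\Big).$$
Lemma 6 gives $e(\psi)\le|\psi|^{\log_26}\le|\psi|^3$. Sum over the maximal basic subformulas of $\theta$. ∎

Put $N=2^n$. Let $A_1,\dots,A_N$ be the subsets of $\{Q,P_1,\dots,P_n\}$ that contain $Q$.

**Proof of Theorem 1(b).** Let $\theta$ be equivalent to $\varphi_n$ and have size $s$. Put $g=0^{4s+2n+3}$ and consider
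$$g\,A_1\,g\,A_1\,g\,A_2\,g\,A_2\,g\cdots g\,A_N\,g\,A_N\,g .$$
Let $p_0,\dots,p_{2N}$ be the midpoints of the copies of $g$. Assumption 1 holds by Lemma 5. The formula $\varphi_n$ holds at $p_i$ exactly when $i$ is odd. So all $2N$ indices are bad, and $s^3\ge2N$.

For a single predicate, replace each $A_i$ by the binary code $1u_i1$, where $u_1,\dots,u_N$ enumerate $\{0,1\}^n$. Use the formula saying that some factor of length $n+2$ that begins and ends with $1$ occurs both to the left and to the right of $x$. It can be written with one block of $2n+4$ quantifiers and has size $O(n)$. Since $|g|>n$, such factors are exactly the codes, and the same argument applies. ∎

**Proof of Theorem 1(c).** Let $\theta$ be an equivalent sentence of size $s$, and suppose that $s^3<N$. The sentence is false in
$$0\,A_1A_1\,0\,A_2A_2\,0\cdots0\,A_NA_N\,0 .$$
Let $p_0,\dots,p_N$ be the blank positions. By Lemma 7, some $i$ is bad for no subformula. Insert a blank position $q$ between the two copies of $A_i$. This makes the sentence true.

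We show by induction that every basic subformula keeps its values at the old positions, and takes at $q$ its common value at $p_{i-1}$ and $p_i$. This is clear for atoms. In the induction step, $q,p_{i-1},p_i$ have the same type $t$.

For an old position $x$, a witness $q$ can be replaced by $p_i$ if $x<q$, and by $p_{i-1}$ if $x>q$. So the value at $x$ is unchanged.

The values $\mathrm{Left}_t(q)$ and $\mathrm{Right}_t(q)$ lie between the corresponding values at $p_{i-1}$ and $p_i$, which are equal. Equation (1) also holds at $q$, so the value at $q$ is as claimed.

Thus $\theta$ remains false, a contradiction. ∎

*Remark.* Read $<$ as $\downarrow_+$ and regard words as single-branch trees. Theorem 1(b) then gives an exponential gap over trees for every signature containing $\downarrow_+$. The gap observed in [1] requires $\downarrow$.

## 5. The lower bound for $\mathrm C^2$

The preceding proof does not apply to counting. A single quantifier can add an increasing count on the left to a decreasing count on the right, and the sum need not be monotone. We therefore use few letters and repeat them until the counts saturate.

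Use unary predicates $a_0,b_0,\dots,a_n,b_n$ as letters, where $n\ge1$. Let $\zeta_n$ say that there are positions
$$y_n<\dots<y_0<z_0<\dots<z_n$$
satisfying
$$b_0(y_0)\wedge a_0(z_0)\wedge\bigwedge_{i=1}^n\Big(\big(a_i(y_i)\wedge a_i(z_i)\big)\vee\big(b_i(y_i)\wedge b_i(z_i)\big)\Big).$$
Let $\theta$ be an equivalent $\mathrm C^2[<,+1]$ sentence of size $s$. Let $C\ge2$ exceed its thresholds.

**The word.** Define
$$W_0=a_0b_0,\qquad W_i=a_i\,W_{i-1}\,a_i\,b_i\,W_{i-1}\,b_i .$$
The *cell* of a letter $a$ is $0^ha\,0^h$, where $h=sC+1$. Its *segment* consists of $C$ copies of that cell. Obtain $w$ from $W_n$ by replacing each letter by its segment. The images of the $2^n$ copies of $W_0$ are called *sites*.

The sentence $\zeta_n$ is false in $w$. Indeed, let $i\ge1$ and suppose that $y_i,\dots,z_i$ lie in the image of one copy of $W_i$. The positions $y_i$ and $z_i$ carry the same letter and have a different letter between them. So they enclose the image of one copy of $W_{i-1}$, which must contain $y_{i-1},\dots,z_{i-1}$. Descending from $i=n$, we find $y_0$ and $z_0$ in one site. But in a site every $a_0$ precedes every $b_0$.

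On the other hand, $\zeta_n$ becomes true if we swap the last $a_0$-cell and the first $b_0$-cell of any one site.

For $r\le s$, the *$r$-view* of a position $p$ is the sequence of labels of $p-r,\dots,p+r$. It contains at most one letter. So the number of $r$-views is at most
$$K=(2n+2)(2s+1)+1.$$
Lemma 5 and the choice of $h$ give:

> **(B)** The two positions at a border between cells have entirely blank views and agree on all basic subformulas of $\theta$.

**Marked segments.** For each basic subformula $\psi$ we define a set $D(\psi)$ of segments. It always contains the first and last segments of $w$. For an atom it contains nothing else.

For quantified $\psi$, call a position *extremal* if it is among the first $C$ or the last $C$ positions of its type. Add to $D(\psi)$ all members of the sets $D(\chi_j)$ and all segments containing an extremal position.

Let $D$ be a set of segments containing the first and the last. A *$D$-region* is the set of positions in a maximal run of segments outside $D$. There are at most $|D|-1$ such regions. A $D(\psi)$-region contains no extremal position, so:

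> **(S)** A type occurring in a $D(\psi)$-region occurs at least $C$ times on each side of that region.

**Claim 1.** If $\psi$ has quantifier depth $r$, then within each $D(\psi)$-region its value depends only on the $r$-view.

*Proof.* This is clear for atoms. Let $\psi$ be quantified and let $I$ be a $D(\psi)$-region. For every $j$, it is contained in a $D(\chi_j)$-region. By induction, the type of a position in $I$ depends only on its $(r-1)$-view. By (B), this dependence extends to the two positions just outside $I$.

Hence the $r$-view of $p\in I$ determines the types of $p-1,p,p+1$. By (S), all truncated counts in (D) are constant on $I$. ∎

**Claim 2.** The number $e(\psi)=|D(\psi)|-2$ is at most $|\psi|^{\log_2(4K+2)}$.

*Proof.* Let $\psi$ be quantified. Let $E$ consist of the first and last segments and the members of all $D(\chi_j)$. Define $E'$ in the same way, using only $j\ge2$.

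By Claim 1, the vector of values of $\chi_2,\dots,\chi_\ell$ takes at most $K$ values in each $E'$-region. The child $\chi_1$ adds one bit. So the number of types occurring in segments outside $E$ is at most
$$2K\Big(1+\sum_{j\ge2}e(\chi_j)\Big).$$

Also by Claim 1, all $C$ cells of a segment outside $E$ have the same sequence of types. A type that occurs in such a segment therefore occurs there at least $C$ times. Among the segments outside $E$ in which a given type occurs, only the first and the last can contain an extremal position of that type. Consequently,
$$e(\psi)\le e(\chi_1)+(4K+1)\Big(1+\sum_{j\ge2}e(\chi_j)\Big).$$
Apply Lemma 6. ∎

**Claim 3.** Every site has a segment that belongs to $D(\psi)$ for some basic subformula $\psi$ of $\theta$.

*Proof.* Suppose that some site does not. Swap its two middle cells to obtain $w'$. Let $J$ be the interval occupied by these cells, and let $\pi$ be the corresponding permutation of positions. We prove by induction that, for all basic subformulas $\psi$ and all positions $p$,
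$$w\models\psi(p)\iff w'\models\psi(\pi(p)).$$

This is clear for atoms. For quantified $\psi$, the induction hypothesis says that $\pi$ preserves types. We check the remaining data in (D).

The whole site lies in one $D(\psi)$-region. The six positions next to the three cell borders of $J$ lie in the site and have blank views. By Claim 1 applied to the children, they have the same type. Thus the left and right neighbours of $\pi(p)$ in $w'$ have the same types as those of $p$ in $w$.

A left or right count can change only if $p\in J$ and the counted type occurs in $J$. By (S), such a count is at least $C$ in both words.

This completes the induction. So $\theta$ does not distinguish $w$ from $w'$, although $\zeta_n$ does, a contradiction. ∎

**Proof of Theorem 2.** The sites are disjoint and avoid the first and last segments. Sum Claim 2 over the maximal basic subformulas of $\theta$ and apply Claim 3. This gives $2^n\le s^{\log_2(4K+2)}$. Since $4K+2\le54ns$,
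$$n\le\log_2s\cdot\log_2(54ns)\le\Big(\log_2s+\tfrac12\log_2(54n)\Big)^2 .$$
Hence $s\ge2^{\sqrt n}/\sqrt{54n}$. ∎

## 6. Satisfiability with counting

Since $\mathrm F_1\subseteq\mathrm{CF}_1$, the hardness statements of Theorem 3 follow from the classification in [1]. We prove the upper bounds. Here "exponential" means $2^{\mathrm{poly}(n)}$, where $n$ is the bit length of the input.

Close the input formula existentially. Working from the inside out, replace each quantified subformula by a fresh unary predicate and add its defining equivalence. In polynomial time this gives an equisatisfiable sentence
$$\Phi=\forall x\,\gamma(x),$$
where $\gamma$ is a Boolean combination of unary atoms and formulas $\exists^{\ge c}\bar y\,\beta(x,\bar y)$ with $\beta$ quantifier-free. Let $k\ge1$ bound the lengths of the tuples $\bar y$, and let $C\ge1$ bound the thresholds. Let $\Lambda$ be the set of labels. Both $C$ and $|\Lambda|$ are at most exponential.

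### 6.1. Censuses

A *piece* is a structure, possibly empty or infinite, whose elements also carry colours from a fixed finite set. The *atomic type* of a tuple records the truth values of all atoms on it, including equalities and colours. The number $T$ of atomic types of tuples of length $0,\dots,k$ is exponential.

The *census* of a piece is the vector in $\{0,\dots,C\}^T$ that gives the number of tuples of each atomic type, truncated at $C$. We order censuses coordinatewise.

A structure is *glued* from at most four pieces if it is their disjoint union, with relations between different pieces added by a fixed rule. The rule may depend only on the pieces to which the two elements belong and on their colours. The result may be recoloured according to piece and old colour.

**Lemma 8.** Fix a gluing rule.

(i) The census of the glued structure can be computed in exponential time from the censuses of the pieces.

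(ii) For $x$ in a piece $A$, the truth of $\gamma(x)$ in the glued structure depends only on $(A,x)$ and the censuses of the other pieces. It can be computed in exponential time if $A$ is given explicitly and has at most exponential size.

(iii) Write $\oplus$ for gluing two pieces. Suppose that $A\oplus B$ and $A'\oplus B'$ satisfy $\Phi$, that $A$ and $A'$ have the same census, and that $B$ and $B'$ have the same census. Then $A\oplus B'$ satisfies $\Phi$.

*Proof.* Distribute the coordinates of a tuple among the pieces. This distribution and the atomic types of the subtuples determine the atomic type of the whole tuple. So each count in the glued structure is a sum of exponentially many products of counts in the pieces. Truncation at $C$ respects sums and products in $\mathbb N\cup\{\infty\}$, with $0\cdot\infty=0$. This proves (i).

For (ii), use the same calculation, counting the subtuples in $A$ by their atomic type together with $x$.

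For (iii), apply (ii) twice. Elements of $A$ satisfy $\gamma$ as they do in $A\oplus B$, and elements of $B'$ satisfy $\gamma$ as they do in $A'\oplus B'$. ∎

### 6.2. Finite words

Regard a prefix as a piece with its last position marked, and a suffix as a piece with its first position marked. A middle factor has both marks. Concatenation is then a gluing.

*Cut $i$* separates positions $i$ and $i+1$. Its *window*, when it exists, consists of the $k$ labels before it and the $k$ labels after it.

**Lemma 9.** In a finite or infinite word, let $i<j$ be cuts with the same window. The prefix census at $i$ is at most that at $j$. The suffix census at $i$ is at least that at $j$.

*Proof.* Take a tuple in the prefix ending at $i$. Among its positions, take the maximal run of consecutive positions ending at $i$; it may be empty. Shift this run right by $j-i$, and leave the other positions fixed.

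The run has length at most $k$, so labels are preserved. No other position of the tuple is adjacent to the run before or after the shift. Order, successor, equality and the mark are therefore preserved too.

The atomic type determines which coordinates are shifted, so this map is injective on the tuples of each atomic type. The argument for suffixes is symmetric. ∎

Along the cuts with one window, the sum of the prefix census minus the sum of the suffix census is nondecreasing and lies in $[-CT,CT]$. If it is equal at two of these cuts, then both censuses are equal there. Put $H=|\Lambda|^{2k}(2CT+1)$. Lemma 8(iii) gives:

> **(R)** Among any $H+1$ cuts with windows in a model of $\Phi$, there are two such that deleting the factor between them leaves a model.

A shortest finite model therefore has length less than $H+2k$. We can guess it and check $\Phi$ by enumerating tuples in exponential time. This proves Theorem 3(a) for finite words.

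### 6.3. Infinite words

First suppose that every factor of length at most $k$ of an $\omega$-word $z$ occurs infinitely often. Then its suffix census has an explicit description.

An atomic type consistent with a marked suffix describes a sequence of maximal runs of consecutive positions, of which only the first may contain the mark. Its count is $0$ if the marked run is not a prefix of $z$ or some unmarked run is not a factor of $z$. Otherwise its count is $1$ if there is no unmarked run, and infinite if there is one. Inconsistent types have count $0$. Thus:

> **(I)** The census of such a suffix is computable in exponential time from its first $k$ labels and its set of factors of length at most $k$.

**An ultimately periodic model.** Let $w$ be an $\omega$-model of $\Phi$. Choose $i_0\ge k$ so large that:

* every factor of length $2k+1$ centred after $i_0$ occurs infinitely often;
* at cuts $i\ge i_0$, the prefix census depends only on the window.

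The second requirement can be met by Lemma 9, since there are finitely many censuses.

Form a directed graph whose vertices are the windows at cuts $i\ge i_0$. Its edges are the factors of length $2k+1$ centred at positions $p>i_0$. Such a factor leads from the window at cut $p-1$ to the window at cut $p$.

The word $w$ traces a walk that uses every edge infinitely often, so the graph is strongly connected. It therefore has a closed walk of length at most $|\Lambda|^{4k+1}$ that starts at the window of cut $i_0$ and uses every edge.

Let $v$ be the sequence of middle labels of the edges on this closed walk, and put $w'=w[1..i_0]\,v^\omega$. From cut $i_0$ onwards, the windows of $w'$ follow the repeated closed walk.

Each such cut of $w'$ has the same two censuses as the cuts $i\ge i_0$ of $w$ with the same window. For suffixes this follows from (I), since both walks use every edge infinitely often. For prefixes it follows by induction along the walk: the next census is determined by the previous census and the appended label, and every edge occurs in $w$ after $i_0$.

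Now apply Lemma 8(ii). Positions up to $i_0$ satisfy $\gamma$ in $w'$, because the suffix census at cut $i_0$ is unchanged. Every later position has the same label, prefix census and suffix census as a position of $w$ corresponding to the same edge. Hence $w'\models\Phi$.

By (R), we can shorten the initial part to obtain a model $uv^\omega$ with $|u|<H+k$.

**Verification.** Guess $u$ and $v$, and compute the census of $v^\omega$ by (I). For $j\ge k$, the prefix censuses of $uv^j$ are nondecreasing by Lemma 9. Each determines the next by one fixed function. They are therefore constant from $j_0=k+CT$ onwards.

By Lemma 8(ii), all copies of $v$ after the first $j_0$ behave identically with respect to $\gamma$. It suffices to check $\gamma$ at the positions of $uv^{j_0+1}$, using the census of the remaining suffix $v^\omega$. This takes exponential time and completes the proof of Theorem 3(a).

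### 6.4. Trees with any signature

For a node $v$, let $F_v$ consist of $v$, its following siblings and all their descendants. Use three colours: $v$ itself, a following sibling, and any other node.

Let $O_v$ be the rest of the tree. Use five colours: the parent of $v$, another ancestor, the previous sibling, another preceding sibling, and any other node. These colours determine all relations between $O_v$ and $F_v$.

Write $v0$ for the first child of $v$ and $v1$ for its next sibling. If one of them is missing, take its forest to be empty. The following are gluings by fixed rules:

* $F_v$ from $\{v\}$, $F_{v0}$ and $F_{v1}$;
* $O_{v0}$ from $\{v\}$, $O_v$ and $F_{v1}$, if $v0$ exists;
* $O_{v1}$ from $\{v\}$, $O_v$ and $F_{v0}$, if $v1$ exists;
* the whole tree from $\{v\}$, $O_v$, $F_{v0}$ and $F_{v1}$.

Let $\lambda_v$ be the label of $v$. Let $I_v$ and $E_v$ be the censuses of $F_v$ and $O_v$. Lemma 8 provides functions $f,g_0,g_1$, computable in exponential time, such that
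$$I_v=f(\lambda_v,I_{v0},I_{v1}),\qquad E_{v0}=g_0(\lambda_v,E_v,I_{v1}),\qquad E_{v1}=g_1(\lambda_v,E_v,I_{v0}).\tag{2}$$
It also lets us evaluate $\gamma(v)$ from $\lambda_v,E_v,I_{v0},I_{v1}$.

Require $E$ at the root, and $I$ at every missing node, to be the census of the empty piece. On a given finite tree, the equations (2) then have a unique solution. They first determine all $I_v$ bottom-up in the first-child/next-sibling encoding, and then all $E_v$ top-down. This solution consists of the true censuses.

So the encodings of the models of $\Phi$ are recognised by a nondeterministic tree automaton. It guesses a state $(E_v,I_v)$ at each node and checks (2) and $\gamma(v)$. It also checks the boundary conditions above and that the root has no sibling.

The automaton has $O((C+1)^{2T})$ states, and each transition can be checked in exponential time. Emptiness of tree automata is decidable in polynomial time. This gives the 2-ExpTime bound of Theorem 3(b).

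### 6.5. Trees without the child relation

Suppose that ${\downarrow}\notin\sigma$. Let $D_v$ be the uncoloured piece consisting of the proper descendants of $v$. Let $U_v$ be its complement, with $v$ and its ancestors marked. The tree is $U_v\oplus D_v$, where the only relations added are $\downarrow_+$ from each marked node to each node of $D_v$.

If $v'$ is a descendant of $v$, then $D_{v'}$ is an induced substructure of $D_v$. Likewise, $U_v$ is an induced substructure of $U_{v'}$, with the same marks on $U_v$. So along a branch the census of $D_v$ is nonincreasing and the census of $U_v$ is nondecreasing.

A branch with more than $2CT+1$ nodes therefore contains a node $v$ and a proper descendant $v'$ at which both censuses agree. By Lemma 8(iii), the smaller tree $U_v\oplus D_{v'}$ is again a model. Thus every branch of a smallest model has at most $2CT+1$ nodes.

Now guess a tree of this depth together with an accepting run of the automaton from Section 6.4, in depth-first order. At each node, guess and check a transition. Keep the state of the next sibling on a stack while processing the children.

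The stack holds at most one state per level, and each state takes exponential space. The procedure therefore uses nondeterministic exponential space. Savitch's theorem gives the ExpSpace bound, which completes the proof of Theorem 3. ∎

## 7. What remains open

Theorem 1 determines the translation cost, up to a constant factor in the exponent, for formulas with one free variable, which is the setting of [1]. It does the same for sentences over the signature $\{<\}$.

For the target logic $\mathrm C^2$, and for sentences when the successor is available, our results place the cost between $2^{\Omega(\sqrt n)}$ and $2^{O(n)}$. We do not close that gap. All our lower bounds concern ordinary formulas, without sharing of subformulas.
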